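# Four remarks on the largest Wehrl entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let the zeros of a Husimi function grow into a Hele-Shaw flow and bound the speed of this flow from below. It follows that every pure spin state has a Husimi function that majorizes one explicit profile, which gives an upper bound on the Wehrl entropy in every dimension. Next we prove that the largest Wehrl entropy for $n$ stars is $\ln(n+1)-c+o(1)$, with $0.10064<c<0.10157$. Finally we prove that the triangle and the tetrahedron are the unique maximizers for three and four stars, and that no state beats the octahedron or the icosahedron by more than $0.0028$ and $0.0015$, respectively.

## 1. Introduction

A pure state of spin $n/2$ is described by $n$ unit vectors $x_1,\dots,x_n$, its Majorana stars. The number state $|n-k,k\rangle$ has $n-k$ stars at the North Pole and $k$ at the South Pole. The coherent state $|x\rangle$ has all its stars at $x$.

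Let $\sigma$ be the area measure on the unit sphere, normalized to total mass one. Then $s_w(x)=(1-x\cdot w)/2$ is the area of the cap centred at $w$ whose rim passes through $x$. The Husimi function of a normalized state is

$$Q(x)=|\langle x|\psi\rangle|^2=\frac1P\prod_{i=1}^n s_{w_i}(x),\qquad w_i=-x_i, \tag{1}$$

where $P$ is a constant. The function $\rho=(n+1)Q$ has mean one, and the Wehrl entropy is

$$S_W=-\int\rho\ln Q\,d\sigma=\ln(n+1)-\int\rho\ln\rho\,d\sigma. \tag{2}$$

On functions of $s=s_w$ the Laplacian acts as $\partial_s\,s(1-s)\,\partial_s$. With densities taken relative to $\sigma$, this gives

$$\Delta\ln\rho=\mu-n,\qquad \mu=\sum_i\delta_{w_i}. \tag{3}$$

Lieb and Solovej proved that coherent states maximize $\int\Phi(\rho)\,d\sigma$ for every convex $\Phi$, and hence minimize $S_W$ [1]. Our subject is the other extreme, the maximum $S_n$ of $S_W$ over pure states.

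Lee suggested that regular constellations attain it [2]. Baecklund and Bengtsson identified candidates for $n\le9$ and checked that they are local maxima [3]. Other numerical studies include [4, 5], and recent work still takes the maxima from numerical tables [6]. The only bounds we know for general $n$ are the trivial $S_n\le\ln(n+1)$ and the average over random states, which gives $S_n\ge\ln(n+1)-0.423$ [7].

The related planar problem of minimizing the mean of $\rho^2$ was recently solved in favour of Abrikosov's triangular lattice [8, 9], using the Fourier certificate of [10]. That method is specific to the second moment, and a lower bound on $\int\rho^2$ gives no lower bound on $\int\rho\ln\rho$.

We take a different route, valid for every convex function and every $n$. Our main results are

$$S_n\le\ln(n+1)-0.10064\ \text{ for all } n,\qquad S_n\ge\ln(n+1)-0.10157\ \text{ for all large } n,$$

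together with a sharper upper bound for each $n$, and the exact solution for $n\le4$.

## 2. First remark: growing the zeros

Fix a state with $n\ge2$. For $0<t<1/n$ let $D_i(t)=\{s_{w_i}<t\}$. This is a cap of area $t$ and angular radius $r(t)$, and

$$r'(t)^2=\kappa(t):=\frac1{t(1-t)}.$$

The $n$ caps may overlap. We replace them by a region of area exactly $nt$, obtained by pouring a volume $t$ of incompressible fluid into each zero. The construction is known as partial balayage, or weak Hele-Shaw flow [11]. It has been used to study the Laughlin phase [12].

Put $\nu_t=\sum_i1_{D_i(t)}$, and let $U_t$ minimize $\int\big(\tfrac12|\nabla U|^2+(1-\nu_t)U\big)d\sigma$ among functions $U\ge0$. The functional is coercive because $nt<1$. By the standard theory of the obstacle problem [13], $U_t$ lies in $W^{2,p}$ for all finite $p$, and

$$\Delta U_t=(1-\nu_t)1_{\{U_t>0\}}\le1-\nu_t\quad\text{a.e.} \tag{4}$$

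Define

$$v_t(s)=\int_s^t(t-y)\kappa(y)\,dy\ \ (s<t),\qquad v_t(s)=0\ \ (s\ge t),$$

$$V_t=U_t+\sum_iv_t(s_{w_i}),\qquad \Omega_t=\{V_t>0\}=\{U_t>0\}\cup\bigcup_iD_i(t).$$

We have $\Delta v_t(s_{w_i})=1_{D_i(t)}-t\delta_{w_i}$. By (4), $\nu_t$ equals $0$ or $1$ almost everywhere on $\{U_t=0\}$. Therefore

$$\Delta V_t=1_{\Omega_t}-t\mu,\qquad\sigma(\Omega_t)=nt. \tag{5}$$

Let $G_t$ be the Green function of the open set $\Omega_t$, with $\Delta G_t(x,\cdot)=-\delta_x$, and let $\omega_t^x$ be harmonic measure seen from $x$. Set

$$p_t=\sum_iG_t(\cdot,w_i),\qquad\omega_t=\frac1n\sum_i\omega_t^{w_i},$$

with $p_t=0$ outside $\Omega_t$. We use two further results from the literature.

The first is the Poisson–Jensen formula [14]. Suppose $f$ is continuous on $\overline{\Omega_t}$ apart from logarithmic poles at the $w_i$, and $\Delta f$ is a bounded function plus point masses there. Then

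$$f(x)=\int f\,d\omega_t^x-\int G_t(x,\cdot)\,\Delta f\,d\sigma,\qquad x\in\Omega_t. \tag{6}$$

The second is Caffarelli's theorem on blow-ups, in its version for variable coefficients [15]. Let $U\ge0$ solve $\Delta U=\gamma1_{\{U>0\}}$ near $0\in\mathbb R^2$, where $\gamma$ is smooth, $\gamma(0)=1$ and $0\in\partial\{U>0\}$. Then $\varepsilon^{-2}U(\varepsilon\xi)$ converges locally uniformly as $\varepsilon\to0$. The limit is either $\frac12(e\cdot\xi)_+^2$ with $|e|=1$, or $\frac12\xi\cdot A\xi$ with $A\ge0$ and $\operatorname{tr}A=1$.

**Lemma.** *If $0<t<T<1/n$, then $\overline{\Omega_t}\subset\Omega_T$ and*

$$p_T\ge\int_t^T\kappa(y)\,dy\quad\text{on }\partial\Omega_t. \tag{7}$$

*Moreover*

$$\sigma=n\int_0^{1/n}\omega_t\,dt. \tag{8}$$

For disjoint caps, (7) is an equality. The point is that collisions can only speed up the flow.

*Proof. Step 1: rotations.* Let $\delta=r(T)-r(t)$, and let $g$ be a rotation through an angle at most $\delta$. Then $\nu_t\circ g\le\nu_T$. By (4), $U_T-U_t\circ g$ is superharmonic on $\{U_t\circ g>0\}$. It is non-negative on the complement of this set, which is not empty, so it is non-negative everywhere. Varying $g$ gives

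$$U_T(x)\ge\max_{\operatorname{dist}(x,x')\le\delta}U_t(x'). \tag{9}$$

In particular $\overline{\Omega_t}\subset\Omega_T$.

*Step 2: the boundary.* Let $x'\in\partial\Omega_t$, and suppose $x'$ is not an isolated point of the complement of $\Omega_t$. We claim that

$$\liminf_{h\downarrow0}h^{-2}V_{t+h}(x')\ge\tfrac12\kappa(t). \tag{10}$$

If $x'$ lies on the rim of some $D_i(t)$, then $V_{t+h}(x')\ge v_{t+h}(t)$, which gives (10).

Otherwise $\Delta U_t=1_{\{U_t>0\}}$ near $x'$. Apply the blow-up theorem in a conformal coordinate that is isometric at $x'$. A positive definite $A$ would make $U_t$ positive on a punctured neighbourhood of $x'$, and we have excluded this. Every other possible limit has maximum $\frac12$ on the unit disc. So the right hand side of (9) is $\frac12\delta^2(1+o(1))$. For $T=t+h$ we have $\delta^2=\kappa(t)h^2(1+o(1))$, and (10) follows.

The excluded points form a countable set, which has harmonic measure zero.

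*Step 3: convexity in $t$.* Let $x$ be a point other than a zero, and let $t'$ be any number in $(0,1/n)$. In $\Omega_t$ we have $\Delta(V_{t'}-V_t)\le-(t'-t)\mu$. So for $x\in\Omega_t$, formula (6) gives

$$V_{t'}(x)-V_t(x)-(t'-t)p_t(x)\ge\int V_{t'}\,d\omega_t^x\ge0. \tag{11}$$

For $x\notin\Omega_t$ the left hand side equals $V_{t'}(x)\ge0$. Thus $t\mapsto V_t(x)$ has a supporting line of slope $p_t(x)$ at every $t$. It follows that $V_t(x)$ is convex in $t$, that $p_t(x)$ is non-decreasing in $t$, and that

$$V_T(x)-V_t(x)=\int_t^Tp_y(x)\,dy. \tag{12}$$

For almost every $t$ the derivative $\partial_tp_t(x)$ exists. For such $t$ and $t'=t+h$, the left hand side of (11) is $\frac12h^2\partial_tp_t(x)+o(h^2)$. If also $x\in\Omega_t$, then (10) and Fatou's lemma give $\partial_tp_t(x)\ge\kappa(t)$.

A monotone function increases by at least the integral of its derivative. Hence $p_T\ge\int_t^T\kappa$ on $\Omega_t$. Since $p_T$ is continuous near $\partial\Omega_t\subset\Omega_T$, this proves (7).

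*Step 4: the area formula.* For smooth $\varphi$, formula (6) gives

$$n\int\varphi\,d\omega_t=\sum_i\varphi(w_i)+\int p_t\,\Delta\varphi\,d\sigma.$$

Integrate over $t_1<t<t_2$. By (12) and (5), the right hand side integrates to $\int_{\Omega_{t_2}\setminus\Omega_{t_1}}\varphi\,d\sigma$. Letting $t_1\to0$ and $t_2\to1/n$ proves (8). ∎

## 3. Second remark: how flat can a Husimi function be?

Put $b=1-1/n$, and define

$$\rho_n(t)=\frac{(n+1)\,t(1-t)^{n-1}}{1-2b^n}\quad\Big(0\le t\le\frac1n\Big),\qquad\rho_\infty(y)=\frac{ye^{-y}}{1-2/e}\quad(0\le y\le1).$$

Both functions are increasing and have mean one. Up to normalization, $\rho_n$ is the Husimi function of $|n-1,1\rangle$ on the cap between its simple zero and its circle of maxima. It describes a fictitious sphere tiled by $n$ circular cells. Circular cells give a classical bound on the energy of jellium [16], and they turn out to do the same here.

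**Theorem 1.** *For every pure state with $n\ge2$ stars and every continuous convex function $\Phi$ on $[0,\infty)$,*

$$\int\Phi(\rho)\,d\sigma\ \ge\ n\int_0^{1/n}\Phi(\rho_n(t))\,dt\ \ge\ \int_0^1\Phi(\rho_\infty(y))\,dy. \tag{13}$$

*Proof.* Let $M(t)=\int\rho\,d\omega_t>0$. We first show that $M/\rho_n$ is non-decreasing.

By (3) and (5), $\Delta(\ln\rho+nV_T)=(1-nT)\mu$ in $\Omega_T$. For $t<T$ and $x\in\partial\Omega_t$, formulas (6) and (7) give

$$\int\ln\rho\,d\omega_T^x=\ln\rho(x)+nV_T(x)+(1-nT)p_T(x)\ge\ln\rho(x)+(1-nT)\int_t^T\kappa.$$

By Jensen's inequality,

$$\int\rho\,d\omega_T^x\ge\rho(x)\exp\Big((1-nT)\int_t^T\kappa\Big).$$

Harmonic measures of nested sets compose: $\omega_T=\int\omega_T^x\,d\omega_t(x)$. Hence

$$\ln M(T)-\ln M(t)\ge(1-nT)\int_t^T\kappa.$$

Apply this to finer and finer subdivisions of $[t,T]$. In the limit,

$$\ln\frac{M(T)}{M(t)}\ge\int_t^T\frac{1-ny}{y(1-y)}\,dy=\ln\frac{\rho_n(T)}{\rho_n(t)},$$

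as claimed.

By (8), $M$ and $\rho_n$ have the same integral. So there is a $t_0\in(0,1/n)$ such that $M\le\rho_n$ for $t<t_0$ and $M\ge\rho_n$ for $t>t_0$. Let $\Phi'$ be the right derivative of $\Phi$. Since $\Phi'(\rho_n(t))$ is non-decreasing,

$$\Phi(M)-\Phi(\rho_n)\ge\Phi'(\rho_n)(M-\rho_n)\ge\Phi'(\rho_n(t_0))(M-\rho_n),$$

and the last expression integrates to zero. Using (8) and Jensen's inequality once more,

$$\int\Phi(\rho)\,d\sigma\ge n\int_0^{1/n}\Phi(M)\,dt\ge n\int_0^{1/n}\Phi(\rho_n)\,dt.$$

Finally, $\rho_n(y/n)/\rho_\infty(y)$ has logarithmic derivative $(1-y)/(n-y)\ge0$. The same crossing argument therefore gives the second inequality. ∎

A crossing argument also ends the level set proofs of the Lieb–Solovej inequality [17], where the differential inequality comes from isoperimetry. Here it comes from (7), and it bounds the other end of the range.

Now take $\Phi(\rho)=\rho\ln\rho$. The integral is done by parts, using the primitive $1-(1-t)^n(1+nt)$ of $n(n+1)t(1-t)^{n-1}$. The result is

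$$S_n\le B_n\le\ln(n+1)-c_0, \tag{14}$$

where

$$B_n=\ln\big(n(1-2b^n)\big)+\frac1{1-2b^n}\left[\sum_{k=1}^n\frac{1-b^k}k+2(n-1)b^n\ln b+\frac{n^2-n-1-(n-1)(2n+1)b^n}{n(n+1)}\right],$$

$$c_0=-\ln\Big(1-\frac2e\Big)-\frac1{1-2/e}\left[1-\frac4e+\sum_{k\ge1}\frac{(-1)^{k+1}}{k\cdot k!}\right]=0.100646\ldots$$

For $n=2$ two antipodal stars give equality in the first inequality of (13), so $S_2=B_2=\frac53-\ln2$. The case $n=1$ is trivial, with $S_1=\frac12<\ln2-c_0$.

Other choices of $\Phi$ bound the Rényi–Wehrl entropies of every positive order. For $\Phi=\rho^2$ the last member of (13) is $1.1576\ldots$, just below the sharp planar value $1.1595\ldots$ of [8, 9]. The choice $\Phi=(\rho-a)_+$ with $a=\max\rho$ gives $\max\rho\ge1/(e-2)$. So the geometric entanglement of a symmetric $n$-qubit state is at most $\log_2(n+1)-0.477$, which improves the bound $\log_2(n+1)$ of [18].

## 4. Third remark: many stars

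The bound (14) is very nearly attained when $n$ is large.

**Theorem 2.** *The limit $c=\lim_{n\to\infty}\big(\ln(n+1)-S_n\big)$ exists, and*

$$0.100646\ldots=c_0\le c\le c_\triangle=0.101567\ldots,$$

*where $c_\triangle$ is given by (15) below.*

*Proof.* Write $d_n=\ln(n+1)-S_n$ for the minimum of $\int\rho\ln\rho\,d\sigma$. By a *field* we mean a function $a(\zeta)=F(\zeta)e^{-|\zeta|^2/2}$, with $F$ a random entire function, such that

- the law of $|a(\zeta)|$ does not depend on $\zeta$;
- $\mathbb E|a|^2=1$;
- $D[a]=\mathbb E\,|a|^2\ln|a|^2$ is finite.

We show that $d_n\to\inf D[a]$. Cutting and projecting, as we do below, is a familiar device in the lowest Landau level; see for instance [9].

*Step 1: the triangular field.* Let $\tau=e^{i\pi/3}$ and $\zeta=(2\pi/\sqrt3)^{1/2}(\alpha+\tau\beta)$, with $\alpha,\beta$ real. Abrikosov's density is

$$\varrho=3^{1/4}e^{-\sqrt3\pi\beta^2}|\theta_1(\pi(\alpha+\tau\beta)\,|\,\tau)|^2=\sum_{j,k\in\mathbb Z}(-1)^Ne^{-\pi N/\sqrt3}e^{2\pi i(j\alpha+k\beta)},$$

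where $N=j^2-jk+k^2$. It is periodic with mean one. It has the form $|F|^2e^{-|\zeta|^2}$, and so do its translates. A uniformly random translate therefore defines a field.

The product formula for $\theta_1$ shows that $\ln\varrho$ has mean $\frac14\ln3+2\ln|\eta(\tau)|=-0.170186\ldots$, where $\eta$ is Dedekind's function. Its flat Laplacian is $4\pi\sum\delta-4$, the sum being over the lattice of zeros. Hence its other Fourier coefficients are $-\sqrt3/(2\pi N)$. By Parseval's formula this field has $D=c_\triangle$, where

$$c_\triangle=\frac14\ln3+2\ln|\eta(\tau)|-\frac{\sqrt3}{2\pi}\sum_{(j,k)\ne(0,0)}\frac{(-1)^N}Ne^{-\pi N/\sqrt3}. \tag{15}$$

The shells $N=1,3,4,7$, with $6,6,6,12$ terms, give the quoted digits.

*Step 2: $\limsup d_n\le D[a]$ for every field.* In a stereographic chart, the amplitudes $\langle x|\psi\rangle$ are the functions $f(z)(1+|z|^2)^{-n/2}$ with $f$ a polynomial of degree at most $n$. Rotating the chart changes them only by a phase. The orthogonal projection $\Pi$ onto the amplitudes has kernel

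$$K(z,z')=\frac{(n+1)(1+z\bar z')^n}{(1+|z|^2)^{n/2}(1+|z'|^2)^{n/2}},\qquad\int|K|\,d\sigma=\frac{2n+2}{n+2}<2.$$

Put $z=\zeta/\sqrt n$. Uniformly on bounded sets,

$$K\,d\sigma\to\pi^{-1}\exp\big(\zeta\bar\zeta'-\tfrac12|\zeta|^2-\tfrac12|\zeta'|^2\big)\,d^2\zeta'.$$

The limit kernel reproduces $a$ almost surely, by the mean value property. Its modulus has mass $2e^{-L/2}$ beyond the distance $\sqrt L$.

Fix $L$. Cover all but $o(1)$ of the sphere with disjoint rotated copies of the square $|\mathrm{Re}\,\zeta|,|\mathrm{Im}\,\zeta|<L$. This is done by laying square grids on finitely many small, nearly flat patches. Let $\Psi=a(\zeta)$ on each square, in the chart belonging to that square, and let $\Psi=0$ elsewhere.

Since $\mathbb E|a|\le1$, at points of a square whose distance from its edges exceeds $\sqrt L$ we have

$$\mathbb E|\Pi\Psi-\Psi|\le4e^{-L/2}+o(1).$$

Now let $L$ grow sufficiently slowly with $n$. At a uniformly random point of the sphere, $|\Pi\Psi|$ then converges in law to $|a|$.

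By de la Vallée Poussin's theorem there is a convex increasing $\Theta$ with $\Theta(0)=0$, $\Theta(r)/(r^2\ln r)\to\infty$ and $\mathbb E\,\Theta(2|a|)<\infty$. Jensen's inequality and $\int|K|\,d\sigma<2$ give $\mathbb E\,\Theta(|\Pi\Psi|)\le\mathbb E\,\Theta(2|a|)$. So we have uniform integrability. With $q=|\Pi\Psi|^2$ and $I=\int q\,d\sigma$, this yields

$$\mathbb E\,I\to1,\qquad\mathbb E\int q\ln q\,d\sigma\to D[a].$$

But $\Pi\Psi$ is a multiple of the amplitude of a state, so

$$\int q\ln q\,d\sigma\ge d_nI+I\ln I\ge d_nI+I-1.$$

Taking expectations proves the claim. In particular $d_n$ is bounded.

*Step 3: some field has $D[a]\le\liminf d_n$.* Take a maximizer for each $n$ and rotate it uniformly at random. Write its density as $\rho=|F_n(\zeta)|^2(1+|\zeta|^2/n)^{-n}$, with $F_n$ a polynomial. Then $\mathbb E|F_n(\zeta)|^2\le e^{|\zeta|^2}$, so by Montel's theorem the laws of the $F_n$ are tight.

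Pass to a subsequence along which $d_n$ tends to its lower limit and $F_n$ converges in law to an entire function $F$. For every $\zeta$, the law of $|a(\zeta)|^2$ is the limit of the laws of $\rho$ under $\sigma$. Since $d_n$ is bounded, these laws are uniformly integrable, and so $\mathbb E|a|^2=1$. Fatou's lemma gives $D[a]\le\liminf d_n$.

Thus $c=\inf D[a]\le c_\triangle$, and $c\ge c_0$ by (14). ∎

## 5. Fourth remark: few stars

**Theorem 3.** *We have $S_3=\frac{21}8-\ln4$ and $S_4=\frac{166}{45}-\ln9$. The only maximizers are the equilateral triangle on a great circle and the regular tetrahedron.*

*Proof.* We start from formulas equivalent to those of Schupp [19], and include their derivation. Let $p(x)=\prod_i(1+x\cdot x_i)$ and $Z=\int p\,d\sigma$. Then $P=(n+1)Z/2^n$, and

$$S_W=\ln P+\frac RZ,\qquad R=-\sum_i\int p\,\ln\frac{1+x\cdot x_i}2\,d\sigma.$$

Put $t_{ij}=x_i\cdot x_j$, and let $L_k$ denote the Legendre polynomials. On the circle $x\cdot x_i=\xi$, the products of one, two and three of the other factors $x\cdot x_j$ have averages

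$$L_1t_{ij},\qquad L_2t_{ij}t_{ik}+\tfrac12(1-\xi^2)t_{jk},\qquad L_3t_{ij}t_{ik}t_{il}+\tfrac12\xi(1-\xi^2)(t_{ij}t_{kl}+t_{ik}t_{jl}+t_{il}t_{jk}).$$

Against the weight $-\frac{1+\xi}2\ln\frac{1+\xi}2$ on $[-1,1]$, the functions

$$1,\quad L_1,\quad L_2,\quad L_3,\quad\tfrac12(1-\xi^2),\quad\tfrac12\xi(1-\xi^2)$$

integrate to $\frac12,\ -\frac1{18},\ -\frac1{12},\ \frac1{60},\ \frac7{36},\ -\frac{13}{900}$.

Let $m=\sum_ix_i$ and $T=\sum_{i<j}t_{ij}$. Let $W=\sum_i\sum_{j<k}t_{ij}t_{ik}$, with $j,k\ne i$.

*Three stars.* Here

$$Z=1+\frac T3,\qquad R=\frac32+\frac{T-W}{12}.$$

We have $3+4T+2T^2-2W=\sum_i(m\cdot x_i)^2\le3|m|^2=9+6T$, so $W\ge T^2-T-3$. Substituting $T=3Z-3$ gives

$$S_W\le\ln\frac Z2+\frac1{2Z}+2-\frac{3Z}4.$$

The right hand side has derivative $-(3Z^2-4Z+2)/(4Z^2)<0$. Also $Z=\frac12+\frac16|m|^2$. So the maximum is $\frac{21}8-\ln4$, and it is attained exactly when $m=0$.

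*Four stars.* Let $X=t_{12}t_{34}+t_{13}t_{24}+t_{14}t_{23}$ and $Y=\sum_i\prod_{j\ne i}t_{ij}$. Then

$$Z=1+\frac T3+\frac X{15},\qquad R=2+\frac{5T}{18}-\frac W{12}+\frac Y{60}-\frac{13X}{225}.$$

The cubic term is removed by the identity

$$\sum_i\Big(\prod_{j\ne i}(1+t_{ij})\Big)\Big|\sum_{j\ne i}\frac{x_j-t_{ij}x_i}{1+t_{ij}}\Big|^2=12+6T-3W+8X-9Y,$$

which follows by expanding the square. The right hand side is therefore non-negative, by continuity also when some $t_{ij}=-1$. It vanishes for the tetrahedron. Hence

$$45R\le91+13T-4W-\tfrac{29}{15}X. \tag{16}$$

Choose a unit vector $e$ with $m=|m|e$, and set

$$g=\tfrac14|m|^2,\qquad\lambda=\sum_i(e\cdot x_i)^2\le4,\qquad\Lambda=\tfrac12\sum_{i<j}t_{ij}^2-\tfrac13.$$

The traceless matrix $\sum_ix_ix_i^{\mathsf T}-\frac43\mathbb 1$ has squared Hilbert–Schmidt norm $4\Lambda$. Together with $|t_{ij}|\le1$ this gives

$$\tfrac38\big(\lambda-\tfrac43\big)^2\le\Lambda\le\tfrac83. \tag{17}$$

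Expanding $|m|^2$, $\sum_i(m\cdot x_i)^2$ and $T^2$ gives

$$T=2g-2,\qquad W=\tfrac43-4g+2g\lambda-2\Lambda,\qquad X=\tfrac13+\Lambda+2g^2-2g\lambda.$$

Write $Z=\frac{16}{45}(1+u)$. Then

$$u=\tfrac3{16}\Lambda+\tfrac38g(5-\lambda+g)\ge0,$$

and $u\le8$ because $Z\le\frac{16}5$. Inequality (16) becomes

$$S_W\le\frac{166}{45}-\ln9-\frac E{1+u},\qquad E=\varphi(u)+g\Big(g+\frac76-\frac\lambda2\Big),$$

where $\varphi(u)=\frac53u-(1+u)\ln(1+u)$ is concave. We show that $E>0$ unless $g=\Lambda=0$. We use $\varphi(0)=0$, $\varphi(0.35)>0.178$ and $\varphi(1.5)>0.2$.

(i) If $u\le0.35$, then $\varphi(u)\ge u/2$, so

$$E\ge\tfrac3{32}\Lambda+\tfrac{19}{16}g^2-\tfrac1{48}(33\lambda-101)g.$$

For $\lambda\le3$ this is positive unless $g=\Lambda=0$. For $\lambda>3$, inequality (17) gives $E\ge\frac{25}{256}-\frac{31}{48}g+\frac{19}{16}g^2$. This quadratic has negative discriminant, so $E>0$.

(ii) If $0.35\le u\le1.5$, then $E\ge0.178+g(g-\frac56)\ge0.178-\frac{25}{144}>0$.

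(iii) If $1.5\le u\le8$, then $\varphi(u)+u>1.1$, since this concave function exceeds $1.1$ at both endpoints. So, by (17),

$$E>1.1-\tfrac3{16}\Lambda+g\big(\tfrac58g-\tfrac{17}{24}-\tfrac\lambda8\big)\ge0.6+g\big(\tfrac58g-\tfrac{29}{24}\big)\ge0.6-\tfrac{841}{1440}>0.$$

Finally, $g=\Lambda=0$ means $\sum t_{ij}=-2$ and $\sum t_{ij}^2=\frac23$, which forces every $t_{ij}=-\frac13$. The tetrahedron gives equality throughout. ∎

For six and twelve stars we compare with (14). Suppose all stars are equivalent under rotations of the constellation, and $x_1$ is a simple star at the North Pole. Write the state as $\sum_k\psi_k|n-k,k\rangle$, and let $H_k$ be the harmonic numbers. A beta integral, and the behaviour of (1) at the South Pole, give

$$S_W=\ln P+n\sum_k|\psi_k|^2(H_{n+1}-H_{n-k}),\qquad P=\frac1{n|\psi_{n-1}|^2}\prod_{j>1}\frac{1-t_{1j}}2.$$

The octahedron is $(|5,1\rangle+|1,5\rangle)/\sqrt2$, and it has

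$$S_W=\tfrac{799}{140}-\ln48.$$

The icosahedron is $(\sqrt7|11,1\rangle+\sqrt{11}|6,6\rangle-\sqrt7|1,11\rangle)/5$, and it has

$$S_W=12H_{13}-\tfrac{12}{25}(7+11H_6+7H_{11})-\ln10500.$$

Rounding these closed forms gives the following table.

| Stars | Constellation | Its entropy | Bound $B_n$ | $\ln(n+1)$ | Status |
|---|---|---|---|---|---|
| 2 | antipodal pair | 0.97352 | 0.97352 | 1.09861 | optimal |
| 3 | triangle | 1.23871 | 1.27114 | 1.38629 | optimal |
| 4 | tetrahedron | 1.49166 | 1.49845 | 1.60944 | optimal |
| 6 | octahedron | 1.83594 | 1.83869 | 1.94591 | within 0.0028 |
| 12 | icosahedron | 2.45969 | 2.46116 | 2.56495 | within 0.0015 |

## 6. Summary

The Lieb–Solovej theorem limits how concentrated a Husimi function can be. Theorem 1 limits how flat it can be for a pure state, in every dimension and for every convex functional. It determines the largest Wehrl entropy to within $0.001$ for all large $n$. For three and four stars the candidates of [3] are now proved to be the unique global maximizers.

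We have not identified the exact maximizers for $n\ge5$. Nor have we proved that $c=c_\triangle$, although the result for the second moment [8, 9] makes this a natural conjecture.

## References

1. E. H. Lieb and J. P. Solovej, Acta Math. **212** (2014) 379.
2. C. T. Lee, J. Phys. A **21** (1988) 3749.
3. A. Baecklund and I. Bengtsson, *Four remarks on spin coherent states*, arXiv preprint (December 2013).
4. H. Scutaru, Proc. Romanian Acad. A **7**, no. 3 (2006).
5. A. Z. Goldberg, A. B. Klimov, M. Grassl, G. Leuchs and L. L. Sánchez-Soto, *Extremal quantum states*, arXiv:2010.04732.
6. S. Tang, S. Luo and M. G. A. Paris, arXiv:2603.03431.
7. I. Bengtsson and K. Życzkowski, *Geometry of Quantum States*, Cambridge University Press (2006).
8. G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.
9. Q. Cheng, arXiv:2612.12459.
10. OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026).
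11. M. Sakai, *Quadrature Domains*, Springer (1982); B. Gustafsson and J. Roos, J. Math. Pures Appl. **118** (2018) 82.
12. E. H. Lieb, N. Rougerie and J. Yngvason, Commun. Math. Phys. **365** (2019) 431.
13. D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press (1980).
14. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press (1995).
15. L. A. Caffarelli, J. Fourier Anal. Appl. **4** (1998) 383; M. Focardi, M. S. Gelli and E. Spadaro, arXiv:1306.2127, Section 4.
16. E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12** (1975) 291.
17. R. L. Frank, Adv. Nonlinear Stud. **23** (2023) 20220050, building on F. Nicola and P. Tilli, Invent. Math. **230** (2022) 1, and A. Kulikov, Geom. Funct. Anal. **32** (2022) 938.
18. M. Aulbach, D. Markham and M. Murao, New J. Phys. **12** (2010) 073025.
19. P. Schupp, Commun. Math. Phys. **207** (1999) 481.
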